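# Gluon Wigner distributions of a dressed quark at all skewness and a polarization rule for their diffraction pattern

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the gluon Wigner distributions of a massive dressed quark at order $g^2$ in boost-invariant longitudinal space ($\sigma$). The result covers all sixteen polarization configurations, arbitrary momentum transfer and the whole skewness range, including the ERBL region. Besides the fringes produced by the limits of the skewness integral, we find an intrinsic diffraction pattern of period $2\pi/x$. It decays as $\sigma^{-2}$ for linearly polarized gluons in an unpolarized or longitudinally polarized target, and as $\sigma^{-3}$ in the other twelve configurations. All its leading amplitudes are obtained in closed form.

## 1. Introduction

Wigner distributions describe the partons of a hadron jointly in position and momentum [1]. They are Fourier transforms of generalized transverse momentum dependent distributions (GTMDs). At leading twist a spin-1/2 target has sixteen gluon GTMDs [2]. The transform in the skewness $\xi$ gives access to a boost-invariant longitudinal coordinate $\sigma$ [3,4].

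Gluon distributions of a dressed quark at $\xi=0$ were obtained in Refs. [5,6]. Jana, Ojha and Maji [7] studied the model in $\sigma$ space. Jana, Solanki and Ojha [8] added transverse polarization and observed a diffraction-like pattern. Gluon GTMDs at $\xi\ne0$ have since been computed in a spectator model [9], where Sonia, Maji and Kumar [10] found a similar pattern. Refs. [7–10] all use two-particle overlaps, which apply only in the DGLAP region $|\xi|<x$.

For the ERBL region $|\xi|>x$, the closest result is the one-loop matching of GTMDs onto generalized parton distributions by Bertone, Echevarria, del Rio and Rodini [11]. Its coefficients carry no dependence on the quark mass or the transverse momentum transfer. Quark GTMDs of a scalar diquark model were obtained in all regions in Ref. [12], by the contour method that we also use.

The finite range of $\xi$ is known to act as a slit [3,10]. This leaves open whether any part of the pattern belongs to the gluon field itself. An answer requires the correlator on both sides of $|\xi|=x$.

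In this work we derive the complete order-$g^2$ correlator, Eqs. (11)–(13), and its transform to $\sigma$ space. We then prove that an intrinsic pattern exists, and determine its period, decay and amplitude for every polarization, Eq. (20) and Table 1. The slowest decay occurs only when the gluon helicity flips and the target helicity does not.

Section 2 fixes the model and kinematics. Section 3 derives the distributions, and Section 3.1 their polarization dependence at large $\sigma$. Section 4 contains checks and the comparison with earlier work. Section 5 concludes.

## 2. Dressed quark model and kinematics

The target is a color-averaged quark of mass $m>0$, dressed in perturbation theory [13]. Its Fock components $|q\rangle$, $|qg\rangle$ and $|qgg\rangle$ begin at orders $1$, $g$ and $g^2$. A two-gluon operator connects $|qg\rangle$ to $|qg\rangle$ in the DGLAP region, and $|qgg\rangle$ to $|q\rangle$ in the ERBL region [14]. Both overlaps are of order $g^2$, and we keep both.

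We use $z^\pm=z^0\pm z^3$ and identify transverse vectors with complex numbers, $k=k_1+ik_2$. Thus $|k|^2$ is the squared length and $k^2$ the complex square. The plus and transverse components of the target momenta are

$$p=\big((1+\xi)P^+,\ \Delta/2\big),\qquad p'=\big((1-\xi)P^+,\ -\Delta/2\big),\qquad -t=\frac{4\xi^2m^2+|\Delta|^2}{1-\xi^2}.\tag{1}$$

The gluon has average momentum fraction $0<x<1$ and average transverse momentum $k$. We abbreviate

$$a=1+\xi,\quad b=1-\xi,\quad l=1-x,\quad u=\xi+x,\quad v=\xi-x,$$

$$Q=ak+\tfrac l2\Delta,\quad Q'=bk-\tfrac l2\Delta,\quad D=|Q|^2+u^2m^2,\quad D'=|Q'|^2+v^2m^2.\tag{2}$$

A tilde denotes the replacement $(x,k)\to(-x,-k)$. It gives $\tilde l=1+x$ and exchanges $u$ and $v$.

The target emits a gluon of momentum $K$ and absorbs one of momentum $K'$. The intermediate quark has momentum $r=p-K=p'-K'$, with $r^+=lP^+$. The Jacobi momenta of the two gluons are therefore

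$$y=\frac ua,\quad q=\frac Qa,\qquad y'=-\frac vb,\quad q'=\frac{Q'}b.\tag{3}$$

We set $d=|q|^2+y^2m^2=D/a^2$, and likewise $d'=D'/b^2$.

Let $\tau_{1,2,3}$ be the Pauli matrices acting on the quark helicity. For on-shell light-front spinors [15],

$$\frac{\bar u(r)\gamma^+u(p)}{\sqrt{r^+p^+}}=2,\qquad 
\frac{\bar u(r)\gamma^ju(p)}{\sqrt{r^+p^+}}=\frac{(\tau\cdot r_\perp-m\tau_3)\tau_j}{r^+}+\frac{\tau_j(\tau\cdot p_\perp-m\tau_3)}{p^+}.$$

The field strength $F^{+j}$ couples to the quark through $V_j(K)=K^+\gamma^j-K^j\gamma^+$. Inserting $K_\perp=yp_\perp+q$ gives

$$\bar u(r)V_j(K)u(p)=-\frac{\sqrt{r^+p^+}}{1-y}\,U_j,\qquad 
U_j=(2-y)q_j-iy\,\epsilon_{jn}q_n\tau_3+iy^2m\,\epsilon_{jn}\tau_n.\tag{4}$$

The absorption vertex is the adjoint of Eq. (4) at $(y',q')$, for either sign of $y'$. We denote its matrix by $U_i'^\dagger$. Up to a function of $y$ and spinor phases, $U_j/d$ is the two-particle wave function of Ref. [13].

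With the polarization vectors $e_\pm=(1,\pm i)/\sqrt2$,

$$e_+^*\cdot U=\sqrt2\begin{pmatrix}q^*&0\\-y^2m&(1-y)q^*\end{pmatrix},\qquad 
e_-^*\cdot U=\sqrt2\begin{pmatrix}(1-y)q&y^2m\\0&q\end{pmatrix}.\tag{5}$$

Rows label the final quark helicity $\uparrow,\downarrow$, and columns the initial one.

## 3. Gluon Wigner distributions at non-zero skewness

The correlator is the following matrix in target helicity, with gauge links understood:

$$W_{ij}=\int\frac{dz^-d^2z_\perp}{2(2\pi)^3P^+}\,e^{i(K+K')\cdot z/2}\,
\big\langle p'\big|F^{+i}(-\tfrac z2)F^{+j}(\tfrac z2)\big|p\big\rangle\Big|_{z^+=0}.\tag{6}$$

Its gluon helicity components are $W_{\lambda'\lambda}=e_{\lambda',i}\,e^*_{\lambda,j}W_{ij}$. The Wigner distributions are

$$\rho_{\lambda'\lambda}(\sigma)=\int\frac{d\xi}{2\pi}\,e^{i\sigma\xi}\,h(\xi)\,W_{\lambda'\lambda}.\tag{7}$$

We treat the two prescriptions in use:

- Fixed $\Delta$, with $|\xi|<1$, as for the six-dimensional distribution of Ref. [4].
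- Fixed $t$ and fixed direction of $\Delta$, as in Refs. [7,8,10]. Then $|\Delta|^2=(4m^2-t)(\xi_0^2-\xi^2)$ and $|\xi|<\xi_0=\sqrt{-t/(4m^2-t)}$.

The weight $h$ is the aperture, which Refs. [7,8,10] take to be a sharp cut. A wave packet $\psi(p^+)$ gives instead $h\propto\psi^*(p'^+)\psi(p^+)/\sqrt{1-\xi^2}$, which is smooth if $\psi$ is.

The sixteen distributions $\rho_{XY}$ are obtained as follows. For the gluon polarizations $Y=U,L,\oplus,\otimes$, where the last two are the linear ones, form respectively

$$\rho_{++}+\rho_{--},\qquad \rho_{++}-\rho_{--},\qquad \rho_{-+}+\rho_{+-},\qquad i(\rho_{-+}-\rho_{+-}).$$

For the target polarizations $X=U,L,T_1,T_2$, take half the trace with $1,\tau_3,\tau_1,\tau_2$.

**The graphs.** The fields in Eq. (6) are spacelike separated, so their product can be time ordered. The operator is a color singlet and cannot exchange a single gluon with the quark. At order $g^2$ the only connected graphs therefore attach the linear part of each field strength to the quark line. The gauge links do not contribute, and the gauge parameter drops out because $V_j$ is transverse. The direct and crossed graphs give

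$$W_{ij}(x,k)=B_{ij}(x,k)+B_{ji}(-x,-k),\tag{8}$$

$$B_{ij}=\frac{ig^2C_F}{P^+}\int\frac{dK^-}{2(2\pi)^4}\,
\frac{\bar u(p')V_i(K')(\gamma\cdot r+m)V_j(K)u(p)}{(K^2+i0)(K'^2+i0)(r^2-m^2+i0)}.$$

We change variables to $s=r^2-m^2$. Then

$$K^2=-\frac{d+ys}{1-y},\qquad K'^2=-\frac{d'+y's}{1-y'},\qquad 
\gamma\cdot r+m=\sum u(r)\bar u(r)+\frac{s\,\gamma^+}{2r^+},$$

where the spinors are on shell. The spinor sum is evaluated with Eq. (4), and the last term with

$$\bar u(p')V_i\gamma^+V_ju(p)=2K^+K'^+\sqrt{p^+p'^+}\,\tau_i\tau_j .$$

With $N=g^2C_F/[2(2\pi)^3]$, we obtain

$$B_{ij}=N\sqrt{1-\xi^2}\;\frac{i}{2\pi}\int ds\,
\frac{U_i'^\dagger U_j+s\,yy'\tau_i\tau_j}{(s+i0)(d+ys-i0)(d'+y's-i0)}.\tag{9}$$

The integrand falls as $s^{-2}$, also when one of $y,y'$ vanishes, so the contour can be closed on either side. The quark pole lies below the real axis. A gluon pole lies above it exactly when the corresponding fraction is positive. Hence

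$$\frac{B_{ij}}{N\sqrt{1-\xi^2}}=
\begin{cases}
\dfrac{U_i'^\dagger U_j}{dd'},& y,y'>0,\\[2ex]
\dfrac{y\,\big(U_i'^\dagger U_j-y'd\,\tau_i\tau_j\big)}{d\,(yd'-y'd)},& y>0>y',\\[2ex]
0,& y,y'<0.
\end{cases}\tag{10}$$

The crossed graph vanishes for $|\xi|<x$. For $\xi>x$ both graphs take the second form.

**The complete correlator.** Define $T_{\lambda'\lambda}=\tfrac12a^2b^2\,(e_{\lambda'}^*\cdot U')^\dagger(e_\lambda^*\cdot U)$. Equation (5) gives

$$T_{++}=\begin{pmatrix}ab\,Q'Q^*+u^2v^2m^2&-mlv^2Q^*\\-mlu^2Q'&l^2Q'Q^*\end{pmatrix},\qquad
T_{-+}=\begin{pmatrix}al\,Q'^*Q^*&0\\ m(av^2Q^*-bu^2Q'^*)&bl\,Q'^*Q^*\end{pmatrix}.\tag{11}$$

The other two matrices follow from the parity relation $T_{-\lambda',-\lambda}=\tau_2T^*_{\lambda'\lambda}\tau_2$.

The new denominator in Eq. (10) is $yd'-y'd=2lC/(ab)^2$, where

$$2lC=uaD'+vbD,$$

$$C=(1-\xi^2)\big(\xi|k|^2-x\,k\cdot\Delta\big)+\tfrac14\xi(1-x^2)|\Delta|^2+\xi(\xi^2-x^2)m^2.\tag{12}$$

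The first line shows that $C>0$ for $\xi>x$. The second shows that $\tilde C=C$.

The helicity projection of $\tau_i\tau_j$ is $\delta_{\lambda\lambda'}(1+\lambda\tau_3)$, and that of the crossed graph is $\tilde B_{-\lambda,-\lambda'}$. Writing $W=N\sqrt{1-\xi^2}\,w$, we arrive at

$$\boxed{\,w_{\lambda'\lambda}=
\begin{cases}
\dfrac{2T_{\lambda'\lambda}}{DD'},&|\xi|\le x,\\[2.5ex]
\dfrac aC\left[\dfrac{u\,T_{\lambda'\lambda}}{lD}+\dfrac{v\,\tilde T_{-\lambda,-\lambda'}}{\tilde l\tilde D}
+uvb\,\delta_{\lambda\lambda'}\dfrac{1+\lambda x\tau_3}{1-x^2}\right],&x\le\xi<1.
\end{cases}}\tag{13}$$

Hermiticity supplies the region $\xi<-x$:

$$w_{\lambda'\lambda}(\xi,\Delta)=w_{\lambda\lambda'}(-\xi,-\Delta)^\dagger.\tag{14}$$

The parity relation holds for $w$ as it does for $T$. The amplitude $w_{-+}^{\uparrow\downarrow}$, which needs three units of orbital angular momentum, vanishes at every skewness.

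**The transform.** At fixed $\Delta$, $w$ is rational in $\xi$ on each of the intervals $[-1,-x]$, $[-x,x]$ and $[x,1]$. For $\xi\ge-x$ its poles are roots of the quadratics $D,D',\tilde D$ and of the cubic $C$. The remaining ones follow from Eq. (14).

For generic kinematics, write $w=R(\xi)+\sum_nc_n/(\xi-\xi_n)$ on such an interval $[\alpha,\beta]$, with $R$ a polynomial. For the flat wave packet $h=(1-\xi^2)^{-1/2}$, this interval contributes to Eq. (7) the amount

$$\frac N{2\pi}\left\{\int_\alpha^\beta d\xi\,R\,e^{i\sigma\xi}
+\sum_nc_ne^{i\sigma\xi_n}\left[\ln\frac{\beta-\xi_n}{\alpha-\xi_n}
+\mathrm{Ein}\big(i\sigma(\xi_n-\alpha)\big)-\mathrm{Ein}\big(i\sigma(\xi_n-\beta)\big)\right]\right\}.\tag{15}$$

Here $\mathrm{Ein}(z)=\int_0^z(1-e^{-s})\,ds/s$, and the remaining integral is elementary. This gives all sixteen distributions at every $\sigma$.

### 3.1. Polarization dependence of the diffraction pattern

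Let $h$ be smooth, with compact support inside the open physical interval. The large-$\sigma$ behavior is then fixed by the points $\xi=\pm x$. Assume that $k\neq\pm\Delta/2$ at these points, so that the denominators do not vanish there.

Let $\delta w$ be the second line of Eq. (13) minus the first. By Eq. (12),

$$\delta w_{\lambda'\lambda}=\frac vC\left[-\frac{b\,T_{\lambda'\lambda}}{lD'}+\frac{a\,\tilde T_{-\lambda,-\lambda'}}{\tilde l\tilde D}
+uab\,\delta_{\lambda\lambda'}\frac{1+\lambda x\tau_3}{1-x^2}\right].\tag{16}$$

The factor $v$ shows that $w$ is continuous at $\xi=x$. To expose further cancellations, introduce

$$G(\alpha,\beta)=\frac{\alpha Q'}{D'}+\frac{\beta\tilde Q}{\tilde D}
=\frac{Q'\tilde Q\,(\alpha\tilde Q+\beta Q')^*+v^2m^2(\alpha Q'+\beta\tilde Q)}{D'\tilde D}.\tag{17}$$

We insert Eq. (11) into Eq. (16). In the diagonal entries of $\delta w_{++}$ we combine the contact term with the others using

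$$uQ'-bQ=l\tilde Q',\qquad u\tilde Q+a\tilde Q'=-\tilde lQ,\qquad a-u=l,\qquad b+u=\tilde l .$$

The exact result is

$$\begin{aligned}
\frac{\delta w_{-+}^{\uparrow\uparrow}}{a}=\frac{\delta w_{-+}^{\downarrow\downarrow}}{b}
&=\frac vC\left[\frac{a\tilde Q^*\tilde Q'^*}{\tilde D}-\frac{bQ^*Q'^*}{D'}\right],\\
\delta w_{-+}^{\downarrow\uparrow}&=\frac{mv}C\left[u^2\,G\Big(\frac{b^2}l,\frac{a^2}{\tilde l}\Big)^{*}
-abv^2\Big(\frac{Q^*}{lD'}+\frac{\tilde Q'^*}{\tilde l\tilde D}\Big)\right],\\
\delta w_{++}^{\uparrow\uparrow}&=\frac vC\left[a\tilde Q'^*\,G(b,\tilde l)+\frac{buv^2m^2}{D'}\right],\\
\delta w_{++}^{\downarrow\downarrow}&=\frac vC\left[-bQ^*\,G(l,a)+\frac{auv^2m^2}{\tilde D}\right],\\
\delta w_{++}^{\downarrow\uparrow}&=\frac{mu^2v}C\,G(b,a),\\
\delta w_{++}^{\uparrow\downarrow}&=\frac{mv^3}C\left[\frac{bQ^*}{D'}+\frac{a\tilde Q'^*}{\tilde D}\right].
\end{aligned}\tag{18}$$

Set $\kappa=k-\Delta/2$. Then $Q'=b\kappa-v\Delta/2$ and $\tilde Q=-a\kappa-v\Delta/2$ exactly. At $v=0$,

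$$u=2x,\quad C=xab|\kappa|^2,\quad Q=a\kappa+\Delta,\quad \tilde Q'=-(b\kappa+\Delta),\quad 
\frac{Q'\tilde Q}{D'\tilde D}=-\frac1{ab\,\kappa^{*2}}.$$

The combination in Eq. (17) is

$$\alpha\tilde Q+\beta Q'=(\beta b-\alpha a)\kappa-\tfrac12v(\alpha+\beta)\Delta .\tag{19}$$

For the four pairs $(\alpha,\beta)$ in Eq. (18), in order of appearance, it equals

$$v(2\kappa-\Delta)+O(v^2),\qquad v\tilde Q',\qquad -vQ,\qquad -v\Delta .$$

Every $G$ in Eq. (18) is therefore $O(v)$. Only the first line of Eq. (18) keeps a term linear in $v$, since its bracket tends to $-2x\kappa^*/\kappa$. Substitution gives $\delta w=A\,v^n+O(v^{n+1})$, with the values in Table 1.

**Table 1.** Leading non-analytic terms at $\xi=x$. The entries for $\lambda'\lambda=--$ and $+-$ follow from $A_{-\lambda',-\lambda}=\tau_2A_{\lambda'\lambda}^*\tau_2$.

| $\lambda'\lambda$ | target | $n$ | $A$ |
|---|---|---|---|
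| $-+$ | $\uparrow\uparrow$ | 1 | $-\dfrac{2}{(1-x)\kappa^2}$ |
| $-+$ | $\downarrow\downarrow$ | 1 | $-\dfrac{2}{(1+x)\kappa^2}$ |
| $-+$ | $\downarrow\uparrow$ | 2 | $-\dfrac{8xm\,(k-\Delta)}{(1-x^2)^2\lvert\kappa\rvert^2\kappa^2}$ |
| $++$ | $\uparrow\uparrow$ | 2 | $-\dfrac{[\kappa^*+\Delta^*/(1-x)]^2}{x(1+x)\lvert\kappa\rvert^2\kappa^{*2}}$ |
| $++$ | $\downarrow\downarrow$ | 2 | $-\dfrac{[\kappa^*+\Delta^*/(1+x)]^2}{x(1-x)\lvert\kappa\rvert^2\kappa^{*2}}$ |
| $++$ | $\downarrow\uparrow$ | 2 | $\dfrac{4xm\,\Delta^*}{(1-x^2)^2\lvert\kappa\rvert^2\kappa^{*2}}$ |
| $++$, $-+$ | $\uparrow\downarrow$ | 2 | $0$ |

The integrand of Eq. (7) is thus the sum of three terms: a smooth function, $\theta(v)v^n$ times a smooth function, and the mirror term at $\xi=-x$ given by Eq. (14). This holds in both prescriptions, because $\Delta(\xi)$ is smooth on the support of $h$. Integration by parts gives, entry by entry and for $|\sigma|\to\infty$,

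$$\boxed{\begin{aligned}\rho_{\lambda'\lambda}=\frac{N\sqrt{1-x^2}}{2\pi}\,n!\,\bigg[&\Big(\frac i\sigma\Big)^{n+1}h(x)\,e^{i\sigma x}A_{\lambda'\lambda}(\Delta)\\
&+\Big(\frac{-i}\sigma\Big)^{n+1}h(-x)\,e^{-i\sigma x}A_{\lambda\lambda'}(-\Delta)^\dagger\bigg]+O(\sigma^{-n-2}).\end{aligned}}\tag{20}$$

Here $\Delta$ is evaluated at $|\xi|=x$. For linearly polarized gluons this reads

$$\rho_{-+}=\frac{N}{\pi\sqrt{1-x^2}\,\sigma^2}\left[h(x)\,e^{i\sigma x}\frac{1+x\tau_3}{(k-\Delta/2)^2}
+h(-x)\,e^{-i\sigma x}\frac{1-x\tau_3}{(k+\Delta/2)^2}\right]+O(\sigma^{-3}).\tag{21}$$

Equation (20) is the polarization rule. All sixteen distributions oscillate with period $2\pi/x$. The four distributions $\rho_{U\oplus}$, $\rho_{U\otimes}$, $\rho_{L\oplus}$ and $\rho_{L\otimes}$ decay as $\sigma^{-2}$. The other twelve, including all those of a transversely polarized target, decay as $\sigma^{-3}$.

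These powers are attained for generic $k$ and $\Delta$ whenever $h(x)\ne0$. By parity, the coefficient of $e^{i\sigma x}$ in each $\rho_{XY}$ is proportional to the real or imaginary part of $A^{\uparrow\uparrow}\pm A^{\downarrow\downarrow}$ or of $A^{\downarrow\uparrow}$. By Table 1, none of these vanishes identically.

At fixed $t$ the pattern has a threshold. It requires $\xi_0>x$, that is

$$-t>\frac{4m^2x^2}{1-x^2}.\tag{22}$$

Below this value $hW$ is smooth, and all distributions fall faster than any power of $\sigma$.

## 4. Analysis and discussion

**Checks.** In the forward limit, Eq. (13) gives the familiar unpolarized distribution

$$xf_1^g=\frac{\alpha_sC_F}{2\pi^2}\,\frac{[1+(1-x)^2]|k|^2+x^4m^2}{(|k|^2+x^2m^2)^2}.$$

At $\xi=0$, the target helicity flip amplitude for unpolarized gluons is $2Nmx^2l^2\Delta/(DD')$. Its integral over $k$ is $-\Delta E^g/(2m)$, so that

$$E^g(x,0,0)=-\frac{\alpha_sC_F}{\pi}(1-x)^2,\qquad \int_0^1dx\,E^g=-\frac{\alpha_sC_F}{3\pi}.$$

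This is the known gauge boson contribution to the anomalous gravitomagnetic moment [16], with $\alpha\to\alpha_sC_F$.

For $m=0$ and $\Delta=0$, Eq. (13) reduces to

$$\begin{aligned}
w_{UU}&=\frac{2}{|k|^2(1-\xi^2)}\left[1-\xi^2+(1-x)^2-\theta(|\xi|-x)\frac{(|\xi|-x)^2}{|\xi|}\right],\\
w_{-+}&=\frac{2}{k^2}\,(1+\xi\tau_3)\,\frac{1-\max(x,|\xi|)}{1-\xi^2}.
\end{aligned}\tag{23}$$

The first line is proportional to the off-forward quark-to-gluon splitting function [17]. The integrals of the two lines over $0<x<1$ are $8/(3|k|^2)$ and $(1+\xi\tau_3)/k^2$. Both are polynomials in $\xi$, as Lorentz invariance requires. This would fail without the ERBL terms.

Up to normalization, the second line reproduces the matching coefficients of Ref. [11] for a linearly polarized gluon in a quark, with one exception. For a polarized quark and $\xi>x$, Table 4 of that work corresponds to $x/(1+\xi)$, where we find $\xi/(1+\xi)$. Of the two, only the latter is even in $x$, as Eq. (8) demands, and gives a polynomial moment. The existence of a kink in this limit is implicit in those coefficients.

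**Aperture fringes.** If $h$ is a sharp cut $\alpha<\xi<\beta$, one integration by parts gives

$$\rho=\frac{i}{2\pi\sigma}\left[e^{i\sigma\alpha}W(\alpha)-e^{i\sigma\beta}W(\beta)\right]+o(1/\sigma).$$

These fringes depend on the chosen limits and disappear with a smooth aperture. In particular, cutting the integral at $\xi=x$ produces a $1/\sigma$ term, which the ERBL region cancels exactly.

Both kinds of fringe appear in a simple exact example. Take Eq. (23) with $h=\sqrt{1-\xi^2}$ and $k=|k|e^{i\phi}$. Then, for all $\sigma$,

$$\rho_{U\oplus}=\frac{4N\cos2\phi}{\pi|k|^2}\;\frac{\cos\sigma x-\cos\sigma}{\sigma^2}.\tag{24}$$

The first cosine is the intrinsic pattern of Eq. (21). The second comes from the end points $\xi=\pm1$.

**Origin of the rule.** By Eq. (9), $\delta w$ is the residue of the two graphs at $K'^2=0$. It is therefore a virtual Compton amplitude with one real gluon. The other gluon has virtuality $-K^2=2C/(abv)\simeq2x|\kappa|^2/v$, so that $\xi\to x$ is the Bjorken limit. In Cartesian form, the $n=1$ entries of Table 1 read

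$$\delta w_{ij}=\frac{v}{|\kappa|^2}\left(\delta_{in}-\frac{2\kappa_i\kappa_n}{|\kappa|^2}\right)
\left[\frac{\tau_n\tau_j}{1-x}+\frac{\tau_j\tau_n}{1+x}\right]+O(v^2).\tag{25}$$

The square bracket is the handbag coefficient of deeply virtual Compton scattering, which conserves both helicities. The matrix in front is a reflection, which reverses the gluon helicity. This explains why the $\sigma^{-2}$ amplitude is purely linearly polarized and has no explicit dependence on $m$.

**Comparison with Ref. [8].** Our expressions differ from those of Ref. [8] even in the DGLAP region. There are three points to note.

1. That work evaluates the wave functions at gluon fractions $x/(1\pm\xi)$, which keeps the plus momentum of the gluon fixed. A gluon operator leaves the quark momentum fixed instead. This requires Eq. (3), as also used in Ref. [10].
2. The projectors labeled $R$ and $L$ in Refs. [8–10] are diagonal in gluon helicity. They yield combinations of the $Y=U$ and $Y=L$ distributions, and do not contain the amplitudes of Eq. (21).
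3. The upper limit used in Ref. [8] equals $2\xi_0/(1+\xi_0)$, which exceeds the physical bound $\xi_0$.

For the parameters of Ref. [8], namely $x=0.7$, $m=3.3$ MeV and $-t\ge0.05\ \mathrm{GeV}^2$, one has $\xi_0>0.999$. The interval $0.7<\xi<\xi_0$ then lies in the ERBL region, condition (22) holds, and the intrinsic period is $2\pi/0.7\approx9$.

## 5. Conclusion

We have obtained the order-$g^2$ gluon Wigner distributions of a dressed quark for all sixteen polarization configurations. To our knowledge, Eq. (13) is the first such correlator that covers the ERBL region with the full dependence on the quark mass and the momentum transfer. It separates the diffraction pattern into aperture fringes and an intrinsic part of period $2\pi/x$. The intrinsic part decays as $\sigma^{-2}$ in four configurations and as $\sigma^{-3}$ in twelve, with the amplitudes of Table 1.

The rule is established for a quark target at order $g^2$, at fixed $k\ne\pm\Delta/2$. At higher orders the gauge links produce stronger singularities at $x=\xi$ [11], which we have not included. Equation (25) suggests that for a composite target the quark contribution to the fringes is governed by Compton form factors, but we have not proved this.
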